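\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb,url}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Z}{\mathbf{Z}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\RZ}{\mathrm{RZ}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{$p$-divisibility for coherent cohomology via valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

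\begin{abstract}
We give a short proof of Bhatt's theorem that the higher cohomology of the structure sheaf of a proper scheme over a noetherian ring becomes divisible by a given prime on an alteration. The argument takes place on the Riemann--Zariski space of an algebraically closed field. Its main geometric inputs are Zariski's connectedness theorem and the Jacobian of a smooth curve over a field. It does not use semistable reduction, de Jong's theorems, or $p$-adic Hodge theory.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Let $p$ be a prime number. On an abelian variety, pulling back along multiplication by $p$ multiplies every class in $H^1(\calO)$ by $p$. Can classes be made divisible by $p$ in a similar way on any proper scheme, in every positive degree, and over a base on which $p$ is neither zero nor invertible? Bhatt showed that they can. The purpose of this paper is to prove his theorem by elementary means.

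\begin{theorem}[{\cite[Theorem 1.1]{Bhattpdiv}}]
\label{thm:main}
Suppose that $X$ is proper over an affine noetherian scheme $S$. Then $X$ admits an alteration $\pi:Y \to X$ for which $\pi^* H^i(X,\calO_X) \subset p\,H^i(Y,\calO_Y)$ whenever $i>0$.
\end{theorem}

An alteration of an integral scheme is a proper, surjective, generically finite morphism from an integral scheme. For general $X$, our $Y$ is a disjoint union of alterations of the reduced irreducible components of $X$.

We know of two earlier routes to Theorem \ref{thm:main}. The original proof \cite{Bhattpdiv} uses de Jong's fibrations by semistable curves, together with an extension theorem for maps of semiabelian schemes, to reduce to relative dimension $0$. It treats that case by \'etale localisation, Popescu's theorem and a geometric presentation lemma. Beilinson's variant over the integers of a $p$-adic field \cite{Beilinson} also rests on families of stable curves. The second route proves more, as it produces finite covers. In characteristic $p$ it uses Frobenius \cite{Bhattsplinters}; in mixed characteristic it uses the $p$-adic Riemann--Hilbert functor of Bhatt and Lurie \cite[\S 1.4 and \S 3]{BhattCM}.

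The proof below needs none of these tools. It treats all characteristics together and involves no reduction to excellent schemes. Beyond textbook algebra and scheme theory, it relies on three classical facts, each stated where it is used: the compatibility of cohomology with limits of spectral spaces, Zariski's connectedness theorem, and the basic properties of the Jacobian of a smooth curve over an algebraically closed field.

\subsection*{Outline of the proof of Theorem \ref{thm:main}}
Take $X$ integral, let $L$ be an algebraic closure of its function field, and let $A \subset L$ be the image of $\Gamma(S,\calO_S)$. The limit of the alterations of $X$ is the space $\RZ(L/A)$ of valuation rings of $L$ containing $A$. We show that $\calO/p$ has no higher cohomology on this space, for \emph{every} subring $A$ of $L$.

Suppose first that $A$ is a valuation ring of an algebraically closed field $K$ with $\trdeg(L/K)=1$. A maximum principle shows that $H^1(\calO)$ injects into the cohomology of the generic fibre. Identities between classes can therefore be checked on smooth curves over $K$, and the one we need comes from dividing a point of a Jacobian by $p$. By the Leray spectral sequence, it follows for any $A$ that the cohomology of $\calO/p$ is independent of $L$. This settles the case where $A$ is noetherian of dimension $\leq 1$. Finally, let $A=D[t_1,\dots,t_d]$ with $D$ noetherian of dimension $\leq 1$. Inverting the monic polynomials in $t_d$ absorbs $t_d$ into $D$ while keeping $\dim(D) \leq 1$, and one Mayer--Vietoris sequence completes an induction on $d$.

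\subsection*{Organisation of this paper}
We set up the Riemann--Zariski space at the start of \S \ref{sec:main}, treat curves in \S \ref{subsec:curves}, and finish the proof in \S \ref{subsec:general}. In \S \ref{sec:torsion} we read off the supplementary statements on $p$-torsion classes that are indicated in \cite{Bhattpdiv}.

\subsection*{Acknowledgements}
Several of the ideas used here are borrowed. Two come from \cite{Bhattpdiv} itself: obtaining divisibility from multiplication by $p$ on a Jacobian, and lowering the dimension of the base by extending a class over a partial compactification. Our version of the first is modelled on Suslin's rigidity argument \cite{Suslin}. Our version of the second is the inversion of monic polynomials from the work of Horrocks \cite{Horrocks} and Quillen \cite{Quillen} on Serre's problem. Working one valuation at a time goes back to Zariski, and was applied to relative curves by Temkin \cite{Temkin}. The rescaling in Lemma \ref{lem:injective} is the usual computation of the spectral norm in rigid geometry \cite{BGR}.

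\section{The main theorem}
\label{sec:main}

We start by recalling the space on which the proof takes place; see also \cite[Chapter VI, \S 17]{ZS}.

\begin{definition}
Let $A$ be a subring of a field $L$. The \emph{Riemann--Zariski space} $\RZ(L/A)$ is the set of valuation rings of $L$ containing $A$, including $L$ itself. The subsets $\RZ(L/A')$, for finitely generated $A$-algebras $A' \subset L$, form a basis of its topology. Its structure sheaf is given on non-empty opens by $\calO(U)=\bigcap_{W \in U} W$. We abbreviate $H^i(\RZ(L/A),\calF)$ to $H^i(L/A,\calF)$, and write $\calO/p$ for the ordinary quotient sheaf $\calO/p\calO$.

A \emph{model} of $L/A$ is an integral closed subscheme $X$ of some $\P^n_A$, equipped with a dominant $A$-morphism $\Spec(L) \to X$. Morphisms of models are $A$-morphisms respecting the given $L$-points.
\end{definition}

The stalk of $\calO$ at $W$ is $W$, and $H^0(L/A,\calO)$ is the integral closure of $A$ in $L$. There is at most one morphism from one model to another, and any two models are dominated by the closure of the $L$-point in their product. So the models form a cofiltered system.

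Let $P$ be a projective $A$-scheme and let $y \in P(L)$. For each $W \in \RZ(L/A)$, the point $y$ extends uniquely to an $A$-morphism $\Spec(W) \to P$; the image of the closed point is the \emph{centre} of $W$. Taking centres, and evaluating functions at $y$, defines a map of ringed spaces $\RZ(L/A) \to P$. We denote the pullback by
\[ y^*: H^i(P,\calO_P) \to H^i(L/A,\calO). \]
This construction is compatible with morphisms $P \to P'$ and with enlarging $A$.

\begin{lemma}
\label{lem:limits}
Let $A$ be a subring of a field $L$.
\begin{enumerate}
\item The space $\RZ(L/A)$ is spectral, and in particular quasicompact. For every ideal $I \subset A$,
\[ H^i(L/A,\calO/I\calO)=\colim_X H^i(X,\calO_X/I\calO_X), \]
where $X$ runs over the models of $L/A$.
\item If $(L,A)$ is a filtered union of pairs $(L_\lambda,A_\lambda)$, each consisting of a field and a subring, then
\[ H^i(L/A,\calO/p)=\colim_\lambda H^i(L_\lambda/A_\lambda,\calO/p). \]
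\end{enumerate}
\end{lemma}

\begin{proof}
We use the following fact \cite[Tags 0A2Z and 0A37]{Stacks}. A cofiltered limit $T=\lim T_\lambda$ of spectral spaces along quasicompact maps is spectral. If moreover $\calF$ is the colimit of the inverse images on $T$ of a direct system of abelian sheaves $\calF_\lambda$ on the $T_\lambda$, then $H^i(T,\calF)=\colim H^i(T_\lambda,\calF_\lambda)$.

For (1), take a compatible family of points $\xi_X \in X$, and put $W'=\bigcup_X \calO_{X,\xi_X} \subset L$. For $a \in L^\times$, the closure of $(1:a)$ in $\P^1_A$ is a model, so $W'$ contains $a$ or $a^{-1}$. Thus $W'$ is a valuation ring of $L$ with centres $\xi_X$. Any valuation ring of $L$ with these centres dominates $W'$, and hence equals it. So $\RZ(L/A) \to \lim X$ is bijective. It is a homeomorphism: the preimage of a non-empty affine open $\Spec(A')$ of a model is $\RZ(L/A')$, and every $A'=A[a_1,\dots,a_n]$ occurs in this way, on the closure of $(1:a_1:\dots:a_n)$. The formula for $W'$ shows, stalk by stalk, that $\calO/I\calO$ is the colimit of the inverse images of the $\calO_X/I\calO_X$. This gives (1).

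For (2), the maps $W \mapsto W \cap L_\lambda$ identify $\RZ(L/A)$ with $\lim \RZ(L_\lambda/A_\lambda)$. The transition maps are quasicompact because basic opens pull back to basic opens. On stalks we have $W/p=\colim\, (W \cap L_\lambda)/p$, so the same fact applies.
\end{proof}

We will deduce Theorem \ref{thm:main} from the following statement, which has no finiteness hypotheses.

\begin{theorem}
\label{thm:vanishing}
If $A$ is any subring of an algebraically closed field $L$, then $H^i(L/A,\calO/p)=0$ for all $i>0$.
\end{theorem}

\subsection{The case of curves over a valuation ring}
\label{subsec:curves}

Throughout \S \ref{subsec:curves}, we fix algebraically closed fields $K \subset L$ with $\trdeg(L/K)=1$, and a valuation ring $V$ of $K$, of any rank. Let $\m$ be its maximal ideal and $k$ its residue field. Every monic polynomial over $V$ splits into linear factors. Hence $k$ is algebraically closed, and a domain that is an integral extension of $V$ equals $V$. In particular, $H^0(L/V,\calO)=V$.

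We need only two facts about the geometry of models.

\begin{lemma}
\label{lem:models}
If $X$ is a model of $L/V$, then its special fibre $X_k$ is connected, and there is a finite $V$-morphism $X \to \P^1_V$.
\end{lemma}

\begin{proof}
Zariski's connectedness theorem says that a proper morphism $g:X \to T$ of arbitrary schemes with $g_*\calO_X=\calO_T$ has connected fibres \cite[Tag 03H2]{Stacks}. It applies here because $V \subset H^0(X,\calO_X) \subset H^0(L/V,\calO)=V$.

Let $\xi \in X_k$. Any two elements of $\calO_{X,\xi} \subset L$ satisfy a non-zero polynomial relation over $K$. We can scale it so that its coefficients lie in $V$ and one of them is $1$. The residues of the two elements are then algebraically dependent over $k$. Thus $\dim(X_k) \leq 1$. As $k$ is infinite, there are two linear forms on the ambient $\P^n_k$ with no common zero on $X_k$. Lift them to $V$. The common zero locus of the lifts on $X$ is proper over $V$ and has empty special fibre, so it is empty. The resulting morphism $X \to \P^1_V$ is affine and proper, hence finite.
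\end{proof}

The next lemma takes the place of semistable reduction.

\begin{lemma}
\label{lem:injective}
The restriction map $H^1(L/V,\calO) \to H^1(L/K,\calO)$ is injective.
\end{lemma}

\begin{proof}
Let $\alpha$ be in the kernel. By Lemma \ref{lem:limits}, it comes from a model $X$. Passing to a larger model, we may assume that $X_K$ is a curve. A finite map $X \to \P^1_V$ is then given by an element $u \in L$ transcendental over $K$. Put $u_0=u$ and $u_1=u^{-1}$, and for $j=0,1$ let
\[ U_j=\RZ(L/V[u_j]), \qquad R_j=\calO(U_j). \]
Thus $R_j$ is the integral closure of $V[u_j]$ in $L$. The $U_j$ cover $\RZ(L/V)$ and are preimages of affine opens of $X$, so $\alpha$ vanishes on each of them. Hence $\alpha$ is the Mayer--Vietoris boundary of some $g \in \calO(U_0 \cap U_1)$. Since $\alpha$ vanishes on $\RZ(L/K)$, we can write
\[ g=a_0-a_1, \qquad \text{with } a_j \in L \text{ integral over } K[u_j]. \]

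We first normalise this decomposition. The quotient of $R_0$ by a prime lying over $(u) \subset V[u]$ is an integral extension of $V$, so we get a $V$-algebra map $\phi:R_0 \to V$. It extends $K$-linearly to $R_0 \otimes_V K$, which contains $a_0$. Subtracting the constant $\phi(a_0)$ from both $a_j$, we may assume that $\phi(a_0)=0$. We will show that $a_j \in R_j$ for both $j$, which gives $\alpha=0$.

Write the minimal polynomial of $a_j$ over $K(u)$ as $T^{n_j}+\sum_{m=1}^{n_j} c_{jm}T^{n_j-m}$, where $c_{jm} \in K[u_j]$. Since $V[u_j]$ is integrally closed, for $r' \in K^\times$ we have $a_j/r' \in R_j$ if and only if $c_{jm} \in (r')^m V[u_j]$ for all $m$. Choose an $m$-th root in $K$ of each coefficient of each $c_{jm}$. These finitely many elements span a cyclic $V$-module $rV \subset K$, and for every $r' \in K^\times$ we obtain
\begin{equation}
\label{eq:norm}
a_0 \in r'R_0 \ \text{ and } \ a_1 \in r'R_1 \quad \Longleftrightarrow \quad r \in r'V.
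\end{equation}
So it suffices to prove that $r \in V$.

Suppose not, so that $r^{-1} \in \m$. The elements $b_j=a_j/r$ lie in $R_j$, and $b_0-b_1=g/r$ is a section of $\m\calO$ on $U_0 \cap U_1$. They therefore glue to a section $s \in H^0(L/V,\calO/\m\calO)$. By Lemma \ref{lem:limits}, this section comes from $H^0(X'_k,\calO_{X'_k})$ for some model $X'$. That ring is a finite $k$-algebra, and it is local by Lemma \ref{lem:models}. Hence $(s-c)^N=0$ for some $c \in V$ and $N \geq 1$. In other words, $(b_j-c)^N$ is a section of $\m\calO$ on $U_j$.

Every element of $\m$ is an $N$-th power, so $\m\calO$ is the filtered union of the subsheaves $e^N\calO$ for $0 \neq e \in \m$. As the $U_j$ are quasicompact, one such $e$ satisfies $(b_j-c)^N \in e^N R_j$ for both $j$. Since $R_j$ is integrally closed in $L$, this gives $b_j-c \in eR_j$. Applying $\phi$ for $j=0$ shows that $c \in eV$. Thus $a_j \in erR_j$ for both $j$. By \eqref{eq:norm} we get $r \in erV$, which contradicts $e \in \m$.
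\end{proof}

We can now bring in the Jacobian of the generic fibre, with no need to know how it degenerates.

\begin{lemma}
\label{lem:divisible}
Multiplication by $p$ is surjective on $H^1(L/V,\calO)$.
\end{lemma}

\begin{proof}
Let $\alpha \in H^1(L/V,\calO)$. It comes from a class $\beta \in H^1(X,\calO_X)$ on a model $X$ such that $X_K$ is a curve. Let $C$ be the normalisation of $X_K$, a smooth projective connected curve over $K$, and let $\nu:C \to X$ be the natural map. The given $L$-point of $X$ lifts to a point $x \in C(L)$, and $\alpha=\nu(x)^*\beta$.

Let $\iota:C \to J$ be the Abel--Jacobi map attached to a $K$-point of $C$. We use the following standard properties. The group $J(L)=\Pic^0(C_L)$ is generated by $\iota(C(L))$. It is divisible, as $J$ is an abelian variety and $L$ is algebraically closed \cite[\S 6]{Mumford}. The map $\iota^*:H^1(J,\calO_J) \to H^1(C,\calO_C)$ is bijective \cite[Chapter VII, no.~19]{Serre}. Accordingly, there are finitely many points $y_j \in C(L)$, integers $n_j$, and a class $\gamma \in H^1(J,\calO_J)$ such that
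\[ \iota(x)=p\sum_j n_j\,\iota(y_j) \qquad \text{and} \qquad \iota^*\gamma=\nu^*\beta. \]

By the K\"unneth formula, a class in $H^1(J \times J,\calO)$ is determined by its restrictions to the two axes. So the pullback of $\gamma$ along the addition map is $\pr_1^*\gamma+\pr_2^*\gamma$. It follows that $z \mapsto z^*\gamma$ is a group homomorphism $J(L) \to H^1(L/K,\calO)$. Each $\nu(y_j)$ is an $L$-point of the projective $V$-scheme $X$, so we can form the class
\[ \alpha-p\sum_j n_j\,\nu(y_j)^*\beta \ \in \ H^1(L/V,\calO). \]
Its restriction to $\RZ(L/K)$ is $\iota(x)^*\gamma-p\sum_j n_j\,\iota(y_j)^*\gamma=0$. By Lemma \ref{lem:injective} the class itself is zero, so $\alpha$ is divisible by $p$.
\end{proof}

Together, these lemmas compute the cohomology of $\calO/p$.

\begin{proposition}
\label{prop:curves}
We have $H^0(L/V,\calO/p)=V/pV$, and $H^i(L/V,\calO/p)=0$ for $i>0$.
\end{proposition}

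\begin{proof}
By Lemma \ref{lem:models}, every model is covered by two affine opens, so $H^i(L/V,\calO)=0$ for $i \geq 2$. Recall also that $H^0(L/V,\calO)=V$. If $p=0$ in $K$, then $\calO/p=\calO$, and Lemma \ref{lem:divisible} says that $H^1(L/V,\calO)=0$. If $p \neq 0$ in $K$, then $p$ acts bijectively on $H^1(L/V,\calO)$: it is surjective by Lemma \ref{lem:divisible}, and injective because Lemma \ref{lem:injective} embeds this module in a $K$-vector space. We conclude using the exact sequence $0 \to \calO \xrightarrow{p} \calO \to \calO/p \to 0$.
\end{proof}

\subsection{Reduction to the case of curves}
\label{subsec:general}

Since Proposition \ref{prop:curves} holds for all valuation rings, it computes every stalk of a direct image. This lets us change the ambient field at will.

\begin{proposition}
\label{prop:rigid}
Let $K \subset L$ be algebraically closed fields, and let $A$ be a subring of $K$. Then the pullback $H^i(K/A,\calO/p) \to H^i(L/A,\calO/p)$ is bijective for all $i$.
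\end{proposition}

\begin{proof}
By Lemma \ref{lem:limits}(2) we may assume that $\trdeg(L/K)$ is finite, and by induction that it equals $1$. Consider the map $\rho:\RZ(L/A) \to \RZ(K/A)$ given by $W \mapsto W \cap K$. The preimage of a basic open $\RZ(K/A')$ is $\RZ(L/A')$. By Lemma \ref{lem:limits}(2) again, the stalk of $\R^i\rho_*(\calO/p)$ at a point $V$ is
\[ \colim_{A'} H^i(L/A',\calO/p)=H^i(L/V,\calO/p), \]
where $A'$ runs over the finitely generated $A$-subalgebras of $V$. Proposition \ref{prop:curves} now shows that $\calO/p \to \R\rho_*(\calO/p)$ is an isomorphism, and the claim follows on taking cohomology.
\end{proof}

\begin{corollary}
\label{cor:dimone}
Let $D$ be a noetherian subring of dimension $\leq 1$ of an algebraically closed field $L$. Then $H^i(L/D,\calO/p)=0$ for $i>0$, and $H^0(L/D,\calO) \to H^0(L/D,\calO/p)$ is surjective.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:rigid}, we may assume that $L$ is algebraic over $\Frac(D)$. Let $X$ be a model of $L/D$, and let $\xi \in X$ lie over $s \in \Spec(D)$. The dimension inequality \cite[Theorem 15.5]{Matsumura} gives
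\[ \dim(\calO_{X,\xi})+\trdeg(\kappa(\xi)/\kappa(s)) \leq 1. \]
So $\kappa(\xi)/\kappa(s)$ is algebraic when $\xi$ is not the generic point, and it is algebraic by assumption when $\xi$ is the generic point. Thus $X$ is projective over $D$ with finite fibres, hence finite over $D$, hence affine. Both claims now follow from Lemma \ref{lem:limits}(1).
\end{proof}

The induction uses the following well-known observation.

\begin{lemma}
\label{lem:monic}
Let $D$ be a noetherian domain of dimension $\leq 1$. Then so is the localisation $D\langle T\rangle$ of $D[T]$ at the set of monic polynomials.
\end{lemma}

\begin{proof}
We must show that a prime $\mathfrak{q} \subset D[T]$ containing no monic polynomial has height $\leq 1$. Put $\n=\mathfrak{q} \cap D$. If $\n=0$, then $\mathfrak{q}$ comes from $\Frac(D)[T]$ and we are done. Otherwise $D/\n$ is a field, so every non-zero ideal of $(D/\n)[T]$ contains a monic polynomial. This forces $\mathfrak{q}=\n D[T]$, which is a non-maximal prime in a ring of dimension $2$.
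\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vanishing}]
By Lemma \ref{lem:limits}(2), we may assume that $A$ is finitely generated over the image of $\Z$. It therefore suffices to treat $A=D[t_1,\dots,t_d]$, where $D \subset L$ is noetherian of dimension $\leq 1$ and the $t_j$ are arbitrary elements of $L$. We argue by induction on $d$, for all such $D$ at once. The case $d=0$ is Corollary \ref{cor:dimone}.

Let $d>0$, and write $t=t_d$ and $B=D[t_1,\dots,t_{d-1}]$. If $t$ is integral over $D$, then $\RZ(L/A)=\RZ(L/B)$ and the inductive hypothesis applies. Otherwise, $T \mapsto t$ defines a map $D\langle T\rangle \to L$. Its image $D'$ is noetherian of dimension $\leq 1$ by Lemma \ref{lem:monic}. The inductive hypothesis thus applies both to $B$ and to
\[ D'[t_1,\dots,t_{d-1}]=\bigcup_q A[1/q(t)], \]
where the union is filtered and runs over the non-constant monic polynomials $q \in D[T]$.

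Let $\alpha \in H^i(L/A,\calO/p)$ with $i>0$. By Lemma \ref{lem:limits}(2), there is a $q$ such that $\alpha$ vanishes on $\RZ(L/A[1/q(t)])$. Consider the open subsets
\[ U=\RZ(L/A) \qquad \text{and} \qquad U'=\RZ(L/B[1/q(t)]) \]
of $\RZ(L/B)$. They form a cover. Indeed, a valuation ring containing $B$ but not $1/q(t)$ contains $q(t)$; it then contains $t$, which is integral over $B[q(t)]$. Their intersection is $\RZ(L/A[1/q(t)])$. In the Mayer--Vietoris sequence
\[ H^i(L/B,\calO/p) \to H^i(U,\calO/p) \oplus H^i(U',\calO/p) \to H^i(U \cap U',\calO/p), \]
the element $(\alpha,0)$ maps to zero, and the first group vanishes by induction. Hence $\alpha=0$.
\end{proof}

It remains to return from valuations to schemes.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may treat the reduced irreducible components of $X$ separately, and replace each by an alteration. By Chow's lemma, we may therefore assume that $X$ is an integral closed subscheme of $\P^n_S$. Let $L$ be an algebraic closure of its function field, and let $A$ be the image of $\Gamma(S,\calO_S)$ in $L$. Then $X$ is a model of $L/A$. Every morphism of models $Y \to X$ is an alteration, since it is proper and dominant and the function field of $Y$ lies in $L$.

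Theorem \ref{thm:vanishing} implies that $p$ acts surjectively on $H^i(L/A,\calO)$ for $i>0$. Indeed, this group is zero if $p=0$ in $L$, and otherwise we use the exact sequence $0 \to \calO \xrightarrow{p} \calO \to \calO/p \to 0$. By Lemma \ref{lem:limits}(1), each class in $H^i(X,\calO_X)$ thus becomes divisible by $p$ on some model dominating $X$. The $A$-module $\bigoplus_{i>0} H^i(X,\calO_X)$ is finitely generated and the models are cofiltered. So a single model $Y \to X$ works for a set of generators, and hence for all classes.
\end{proof}

\begin{remark}
The alteration $Y$ is never asked to be regular, semistable, or even normal. This is why no desingularisation theorem and no excellence hypothesis enter the argument.
\end{remark}

\section{A stronger result for torsion classes}
\label{sec:torsion}

The vanishing in Theorem \ref{thm:vanishing} controls the kernel of $p$ as well as its cokernel. It thereby recovers the following refinement, which is indicated in the remarks of \cite[\S 2]{Bhattpdiv}. The case of a one-dimensional base is the one relevant to the $p$-adic Poincar\'e lemma of \cite{Beilinson}.

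\begin{theorem}
\label{thm:torsion}
Let $X$ and $S$ be as in Theorem \ref{thm:main}, and let $n \geq 1$. There is an alteration $\pi:Y \to X$ with the following properties.
\begin{enumerate}
\item For $i>0$, we have $\pi^*H^i(X,\calO_X) \subset p^n H^i(Y,\calO_Y)$.
\item The map $\pi^*$ kills the $p$-power torsion of $H^i(X,\calO_X)$ for $i \geq 2$, and also for $i=1$ if $\dim(S) \leq 1$.
\end{enumerate}
\end{theorem}

\begin{proof}
As before, we may assume that $X$ is a model of $L/A$, where $L$ is an algebraic closure of its function field and $A$ is a quotient of $\Gamma(S,\calO_S)$. We have seen that $p$, and hence $p^n$, acts surjectively on $H^i(L/A,\calO)$ for $i>0$. We claim that it acts injectively for $i$ as in (2). If $p=0$ in $L$, the group is zero. Otherwise the kernel of $p$ is the cokernel of
\[ H^{i-1}(L/A,\calO) \to H^{i-1}(L/A,\calO/p). \]
This cokernel vanishes for $i \geq 2$ by Theorem \ref{thm:vanishing}, and for $i=1$ and $\dim(A) \leq 1$ by Corollary \ref{cor:dimone}. Now apply Lemma \ref{lem:limits}(1) to finite sets of generators of the $A$-modules $H^i(X,\calO_X)$ and of their $p$-power torsion submodules.
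\end{proof}

\begin{remark}
By \cite[\S 1.4 and \S 3]{BhattCM} and \cite{Bhattsplinters}, the restriction on $\dim(S)$ in (2) can be dropped, and $\pi$ can be taken to be finite. We do not recover these improvements of Theorem \ref{thm:main}. They would require lifting global sections of $\calO/p$ to $\calO$ over a base of any dimension, whereas the induction in \S \ref{subsec:general} applies only in positive degrees.
\end{remark}

\end{document}
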